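# The Embedding Problem for Tree-Automatic Linear Orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether one tree-automatic linear ordering embeds into another. We give finite notations, up to mutual embeddability, for all countable scattered linear orderings of FC-rank below $\omega^\omega$. For each such ordering $K$, a tree automaton can check whether $K$ embeds into a definable subset of a tree-automatic ordering. A notation for a scattered tree-automatic ordering can be computed from its automata.

## 1 Introduction

Delhommé [3] determined the tree-automatic ordinals, and Huschenbett [4] proved that every tree-automatic linear ordering has FC-rank below $\omega^\omega$. For strings, the corresponding bound of Khoussainov, Rubin, and Stephan [7] leads to algorithms for scatteredness and for isomorphism of ordinals. An effective classification of the orderings up to isomorphism is impossible, however. Isomorphism is $\Sigma^1_1$-complete for string-automatic linear orderings [9] and undecidable for scattered tree-automatic ones [8]. We show that the classification by embeddability is effective: one can decide whether one tree-automatic linear ordering embeds into another (Theorem 5.1). A special case is the isomorphism problem for tree-automatic ordinals, which Jain, Khoussainov, Schlicht, and Stephan [5] solved only for presentations that include addition.

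The main step is that the quantifier "$K$ embeds into" preserves regularity for every scattered $K$ of rank below $\omega^\omega$ (Theorem 5.2). The case $K=\omega$ follows from known results on the Ramsey quantifier [13, 6, 1]. The general case needs a pumping technique for transfinitely nested sequences (Theorem 3.3), which builds on the decompositions in [3, 4]. Step 1 of Lemma 3.8 is related to the bounded-visit property found for strings by Colcombet, Lhote, and Ohlmann [2]. Our notations rest on Laver's theorem [10] and on Montalbán's idea [11] of describing an indecomposable ordering by its rank and its minimal forbidden suborderings.

## 2 Tree-Automatic Linear Orderings

Let $\Sigma$ be an alphabet with a blank symbol. A *tree* is a map $x\colon\{0,1\}^\star\to\Sigma$ which is blank almost everywhere, so ordinary finite trees are padded with blanks. The everywhere blank tree is $\emptyset$. A node $h$ is *below* a node $g$ if $g$ is a prefix of $h$, equality being allowed. The *depth* of $g$ is its length $|g|$. Tuples of trees are identified with their convolutions.

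A relation on trees is *automatic*, or *regular*, if a finite tree automaton recognises it. These are effectively the relations definable in weak monadic second-order logic over the binary tree, and their emptiness is decidable [14]. Below, *definable* refers to this logic. A linear ordering is *tree-automatic* if it is isomorphic to some $\mathfrak A=(A;\leq)$ with $A$ and $\leq$ automatic. Algorithms receive the two automata as input.

All linear orderings in this paper are countable, and subsets carry the induced order. We write $X\preceq Y$ if $X$ embeds into $Y$, and otherwise say that $Y$ *omits* $X$. The orderings are *equimorphic*, written $X\equiv Y$, if each embeds into the other. An ordering is *scattered* if it omits $\mathbb Q$. Every ordering embeds into every non-scattered one. A non-empty $X$ with $X+X\preceq X$ is not scattered, as one sees by iterating $X+\mathbf 1+X\preceq X$.

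Put $\mathcal{VD}_0=\{\mathbf 0,\mathbf 1\}$. For $\alpha>0$, let $\mathcal{VD}_\alpha$ consist of the finite sums, $\omega$-sums, $\omega^*$-sums and $\mathbb Z$-sums of members of $\bigcup_{\beta<\alpha}\mathcal{VD}_\beta$. A scattered ordering has FC-rank at most $\alpha$ if, and only if, it lies in $\mathcal{VD}_\alpha$, and this class is closed under suborderings [12, Chapter 5].

**Theorem 2.1 (Laver [10]).** *Countable linear orderings are well-quasi-ordered by $\preceq$.*

Thus every class of orderings has finitely many minimal members up to equimorphism, and each member lies above one of them. Moreover, all but finitely many terms of a sequence of orderings embed into infinitely many of its terms.

**Theorem 2.2 (Huschenbett [4]).** *From a tree-automatic linear ordering $\mathfrak A$ one can compute $k\in\mathbb N$ with $\operatorname{FC}(\mathfrak A)\leq\omega^k$.*

The computability of $k$ is read off from the proof in [4]. That proof constructs a finite family of structures from the automata. Whenever $\omega^d<\operatorname{FC}(\mathfrak A)$, the family has a scattered member whose $\operatorname{VD}_*$-rank, an isomorphism invariant, is $\omega^d$. Hence the size of its index set serves as $k$.

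## 3 The Pumping Technique

This section shows that tree automata can detect certain transfinitely nested families of increasing sequences. For a binary relation $R$ and sets $X,Y$, we write $X\mathrel RY$ if $x\mathrel Ry$ for all $x\in X$ and $y\in Y$. An *$R$-chain* is a sequence of sets with $X_m\mathrel RX_n$ for all $m<n$.

### 3.1 Patterns and the Regularity Theorem

**Definition 3.1.** A *pattern* is a finite sequence of *steps* and *loops*. A loop $u^\sigma$ consists of a non-empty sequence $u$ of steps and loops, its *body*, and a reference to a step $\sigma$, its *binder*. Each step $\sigma$ carries a binary relation $R_\sigma$ on trees. We require the following.

- **(P1)** Every loop is immediately preceded and followed by a step of the same sequence.
- **(P2)** The binder of a loop is written before that loop. Every loop containing the binder also contains that loop.
- **(P3)** If one loop lies inside another, the inner binder is written strictly after the outer binder.
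- **(P4)** Each $R=R_\sigma$ is automatic and irreflexive, and $z\mathrel Ry$, $z'\mathrel Ry'$ imply $z\mathrel Ry'$ or $z'\mathrel Ry$.
- **(P5)** Any two steps inside the same loop carry equal or converse relations.

The *length* of a pattern is the total number of its steps and loops.

By (P4), $R_\sigma$ is transitive, and the implication in (P4) also holds for sets in place of trees.

Let $w$ have first step $\sigma$. By (P3), the loops bound by $\sigma$ are outermost. For $n\geq1$, the pattern $w[n]$ is obtained by removing $\sigma$ and replacing each of these loops by $n$ copies of its body, called *passes*. This operation is well-founded: it decreases the ordinal weight in which a step counts $1$, concatenation is natural sum, and a loop is the natural product of its body with $\omega$. Inductions on patterns refer to this weight.

A set $Z$ of trees *realises* the empty pattern if $Z\neq\varnothing$. It *realises* a pattern $w$ with first step $\sigma$ if there is an $R_\sigma$-chain $Z_1,Z_2,\dots$ of subsets of $Z$ such that $Z_n$ realises $w[n]$. For example, if all relations are the strict order of $\mathfrak A$, then $Z\subseteq A$ realises $\sigma\,(\tau)^\sigma\rho$ precisely if $\omega^\omega\preceq Z$.

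**Lemma 3.2.**
1. *A set which realises $w[n]$ realises $w[m]$ for all $m\leq n$.*
2. *If a finite union of sets realises $w$, then so does one of these sets.*

*Proof.* (1) We show by induction that a set realising $v$ realises every pattern $v'$ obtained from $v$ by deleting steps and loops. If the first step survives, each $v'[n]$ arises from $v[n]$ by deletion, and the same chain works. Otherwise $v'$ arises from $v[1]$ by deletion, and we use $Z_1$.

(2) By induction, the intersection of $Z_n$ with one of the sets realises $w[n]$. The same set occurs for infinitely many $n$, and (1) finishes the proof. ∎

**Theorem 3.3.** *Let $w$ be a pattern and $(Z_{\bar a})$ a family of sets of trees such that the relation $z\in Z_{\bar a}$ is automatic. Then $\{\bar a\mid Z_{\bar a}\text{ realises }w\}$ is effectively automatic.*

The proof occupies the rest of this section. We introduce finite certificates, called valid schemes, show that they form a regular set, and prove that they exist exactly when $w$ is realised.

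### 3.2 Cylinders and Guards

Fix a deterministic bottom-up automaton on pairs of trees whose state $c(z,z')\in Q$, the *colour*, determines all relations $R_\sigma$. Fix another one whose state on $z$, the *type* of $z$, determines:

- the colours $c(z,z)$, $c(z,\emptyset)$ and $c(\emptyset,z)$,
- whether $z=\emptyset$, and
- the state on $(z,\emptyset,\dots,\emptyset)$ of a deterministic automaton for $z\in Z_{\bar a}$.

Let $T_p$ be the set of trees of type $p$.

A *context* $K$ is a tree from which one subtree has been removed, at its *port*. Plugging in a tree or a context is written as a product. Contexts $K,K'$ with the same port induce a map $c(K,K')\colon Q\to Q$ with
$$c(Kz,K'z')=c(K,K')\bigl(c(z,z')\bigr).$$
The *diagonal* $c(K,K)$ depends only on the path to the port, its labels, and the types of the subtrees hanging off it.

A *flagged tree* is a tree $x$ with a finite set $O$ of *open* nodes. A node is *visible* if all its proper ancestors are open. A *hole* is a visible node which is not open. The *cylinder* $[x,O]$ consists of all trees which have the labels of $x$ at the open visible nodes and subtrees of the same types as $x$ at the holes. Opening more nodes shrinks the cylinder. At any visible node, the cylinder factorises as $CV$, with a set $C$ of contexts and a set $V$ of trees.

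We write $[x,d]$ if $O$ consists of the nodes of depth less than $d$. For each $d$ there are finitely many such cylinders. The choice of types gives:

> **(†)** If $r$ is blank at all depths $\geq d$, then $c(r,z)$ and $c(z,r)$ are constant for $z\in[x,d]$.

**Definition 3.4.** Consider a flagged tree with a distinguished node $h$, and let $p$ be the type of its subtree at $h$. It satisfies the *guard* of a step $\sigma$ if $h$ is visible and, for the factorisation $CV$ of the cylinder at $h$, there is a context $F$ such that

- **(G1)** $FT_p\subseteq T_p$,
- **(G2)** $c(KF,K'F)=c(K,K')$ for all $K,K'\in C$, and
- **(G3)** $CV\mathrel{R_\sigma}CFT_p$.

Guards are definable and hence regular. They are also *monotone*, that is, preserved when more nodes are opened.

### 3.3 Schemes

For nodes $y,y'$ with $y'$ strictly below $y$, the *segment* from $y$ to $y'$ is the set of nodes below $y$ but not below $y'$. In a tree, it carries a context with port $y'$.

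**Definition 3.5.** A *scheme* for $w$ is a tree $x$ with the following data.

- Each node has a *time*, which is $0$, a step of $w$, or $\infty$. Almost all nodes have time $\infty$. The steps are ordered as written, between $0$ and $\infty$.
- Each step $\tau$ has one *mark*, a node $h_\tau$.
- Each loop $L$ has two *marks*, its *top* $y_L$ and a node $y'_L$ strictly below it. The segment between them is the *block* of $L$. The loop also has a *direction*, downwards or upwards.

We require the following.

- **(S1)** The subtrees at $y_L$ and $y'_L$ have the same type.
- **(S2)** Let $I\neq L$ be a step or loop. If $I$ is inside $L$, all marks of $I$ lie in the block of $L$. Otherwise none does.
- **(S3)** Every node whose time is a step inside $L$ lies in the block of $L$.
- **(S4)** The time of $h_\tau$ is $\tau$. The time of $y_L$ is not earlier than the binder of $L$.

The *initial cylinder* is obtained by opening the nodes of time $0$.

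By (S2), nested loops have nested blocks and other loops have disjoint blocks. Indeed, an inner block which left the outer one would contain its lower mark, and if two blocks meet, then the lower of their tops lies in both.

To *unfold* an outermost loop $n\geq1$ times, replace the loop by $n$ passes and its block by $n$ stacked copies. The copies are assigned to the passes in the direction of the loop. Within each copy, marks and times which belong to the body now refer to the assigned pass. All other times are kept. The result is again a scheme. An *expansion* is obtained by unfolding, with arbitrary numbers, until no loop is left.

In an expansion, the *snapshot* of a step $\tau$ has distinguished node $h_\tau$. Its open nodes are those of time earlier than $\tau$, together with those of time $\tau$ below $h_\tau$. A scheme is *valid* if, in all its expansions, every snapshot satisfies the guard of its step.

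**Lemma 3.6.** *The valid schemes for $w$ form an effectively regular set.*

*Proof.* Schemes are trees over a finite alphabet, and (S1)–(S4) are definable. Fix a step $\tau$ and a deterministic automaton for its guard. Flagged contexts act on its states, and these actions form a finite monoid.

In a snapshot of a copy of $\tau$, a node is flagged by comparing its time with one of finitely many thresholds. In an earlier or later pass of a loop around $\tau$, the threshold is the end or the beginning of this loop, respectively. Elsewhere it lies just before or just after $\tau$, depending on the position relative to $h_\tau$.

Cut the scheme at its marks and their greatest common ancestors. The number of pieces is bounded in terms of $w$, and the action of each piece under each threshold is definable. From these data we compute the set of actions of each unfolded block, starting with the innermost ones. If $\tau$ is outside the loop and one copy yields the set $\mathcal A$, the result is $\mathcal A^+$. If $\tau$ is inside, the result is $\mathcal A_{\mathrm{end}}^*\mathcal A_\tau\mathcal A_{\mathrm{begin}}^*$ or the reverse product, according to the direction. Thus validity is a computable Boolean combination of definable conditions. ∎

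**Proposition 3.7.** *The initial cylinder of a valid scheme for $w$ realises $w$.*

*Proof.* We use induction on $w$. The empty pattern is trivial, so let $\sigma$ be the first step and $h=h_\sigma$.

The guard of $\sigma$ shows that $h$ is a hole of the initial cylinder, which therefore has the form $CT_p$. No top has time $0$. By (S1), unfolding therefore changes neither this cylinder nor the position of $h$.

For $n\geq1$, unfold all loops bound by $\sigma$ exactly $n$ times. The snapshot of $\sigma$ then has a cylinder $CV_n$, and its guard provides a context $F_n$. Removing $\sigma$ and changing time $\sigma$ to $0$ gives a valid scheme for $w[n]$ whose initial cylinder lies in $CV_n$. By induction, $CV_n$ realises $w[n]$. Put
$$Z_n=C\,F_1\cdots F_{n-1}V_n .$$
By (G1), $Z_n\subseteq CT_p$. By (G2), inserting $F_1\cdots F_{n-1}$ at $h$ preserves all colours, so $Z_n$ realises $w[n]$. For $m<n$, the colours between $Z_m$ and $Z_n$ occur between $CV_m$ and $CF_mT_p$, again by (G1) and (G2). Hence (G3) gives $Z_m\mathrel{R_\sigma}Z_n$. ∎

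### 3.4 Folding Passes into a Loop

Passes can be *deleted* from a valid scheme. To delete an outermost pass, forget its marks. Give each node whose time lies in the pass the time of the step preceding it, or time $0$ if there is none. Conditions (S1)–(S4) persist. Each new snapshot arises from an old one, with the deleted loops unfolded once, by opening more nodes. So validity persists as well.

The next lemma is a converse to unfolding.

**Lemma 3.8.** *For all $N,d\in\mathbb N$ there is an $M\in\mathbb N$ with the following property. Let $w=w_1u^\sigma w_2$ be a pattern of length at most $N$, over the fixed relations, with first step $\sigma$. Replace the displayed loop by $M$ passes. Suppose the resulting pattern has a valid scheme in which*

> **(∗)** *no node of time $0$ and depth at least $d$ has a mark below it.*

*Then $w$ has a valid scheme which satisfies (∗) and has the same tree and the same nodes of time $0$.*

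*Proof.* The marks of a pass are those of all its steps and loops. A node $y$ *splits* a pass if some but not all of these marks are below $y$.

**Step 1. No node $y$ splits more than $\kappa=2|Q|+2$ passes.**

Consider the expansion in which every loop is unfolded once. Call a step $\tau$ of the $M$ passes *inner* if $h_\tau$ is below $y$, and *outer* otherwise.

Suppose an inner step $\tau$ is immediately followed by an outer step $\tau'$. Open the nodes of time earlier than $\tau$, respectively $\tau'$. In both cases $y$ is visible, and we let $CV$ and $C'V'$ be the factorisations at $y$. Then $C'\subseteq C$ and $V'\subseteq V$. The node $h_{\tau'}$ is not open in either case, so it is not an ancestor of $y$. By (G1) and (G3), there are $z_1,z_2\in V$ and $K_1,K_2\in C'$ with
$$Cz_1\mathrel{R_\tau}Cz_2\qquad\text{and}\qquad K_1V'\mathrel{R_{\tau'}}K_2V'.$$
Assume that $c(V\times V)=c(V'\times V')$. Then
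$$K_iz_1\mathrel{R_\tau}K_jz_2\qquad\text{and}\qquad K_1z_i\mathrel{R_{\tau'}}K_2z_j\qquad\text{for all } i,j\in\{1,2\}.$$
If $R_{\tau'}=R_\tau$, then $K_2z_1$ and $K_1z_2$ are related in both directions. If the relations are converse, the same holds for $K_1z_1$ and $K_2z_2$. Both cases contradict (P4), and by (P5) there is no other case.

So each switch from inner to outer strictly shrinks $c(V\times V)$. There are at most $|Q|$ such switches, and at most $2|Q|+1$ passes contain steps of both kinds.

If $y$ splits any other pass, then this pass has a loop whose block contains the parent of $y$. Indeed, if all its steps are inner, some top is a proper ancestor of $y$, while its block contains a step mark below $y$. If all are outer, some loop has only its lower mark below $y$. Blocks of different passes are disjoint, so there is at most one such pass.

**Step 2. Separating the passes.**

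Let $n(y)$ count the passes all of whose marks are below $y$. A pass counted at $y$ but at neither child is split by a child or has $y$ as its only mark. By (S4), the latter holds for at most one pass. Therefore
$$n(y)\leq n(y0)+n(y1)+2\kappa+1.$$
Follow a path from the root, always taking a child with the larger count. The count falls from $M$ to $0$, and each move leaves at least $(n(y)-2\kappa-1)/2$. Whenever $n(y)-n(y')>\kappa$ along the path, the segment from $y$ to $y'$ contains all marks of some pass.

For large $M$ we thus get as many consecutive segments of this kind as we wish. After merging them in pairs, each contains all marks of some pass strictly below its top. At most $2N$ segments contain a mark of $w_1$ or $w_2$. We may therefore choose arbitrarily many nodes $y_1,y_2,\dots$ of depth at least $d$ along the path, and passes $I_1,I_2,\dots$, with the following properties. The segment from $y_i$ to $y_{i+1}$ contains all marks of $I_i$ strictly below $y_i$, and it contains no mark of $w_1$ or $w_2$. Delete all other passes.

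A block of $w_1$ or $w_2$ meeting one of these segments would contain it entirely, contrary to (S2). A block of $I_i$ containing $y_{i+1}$ would contain the marks of $I_{i+1}$, again contrary to (S2). Disregarding the last node, no $y_i$ is therefore a mark or lies in a block.

**Step 3. Making the segments homogeneous.**

For sets $\mathcal X,\mathcal Y$ of flagged contexts, write $\mathcal X\leq\mathcal Y$ if the following holds for every guard and every flagged surrounding that contains the distinguished node: if all members of $\mathcal Y$ satisfy the guard in this surrounding, then so do all members of $\mathcal X$. This preorder is compatible with products, and opening nodes can only decrease a set. Since guards are regular, it has finitely many equivalence classes, which we call *values*.

Let $B_{ij}$ be the segment from $y_i$ to $y_j$. Consider a threshold in the order of times which does not cut through a loop of the passes. Expand the loops within $B_{ij}$ in all possible ways and open the nodes timed before the threshold. The value of the resulting set is the *value of $B_{ij}$ at this threshold*. At any such threshold, the value of $B_{ik}$ is the product of those of $B_{ij}$ and $B_{jk}$.

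Call the thresholds just before and just after the steps of $w_1$ and $w_2$ *external*. There are at most $2N$ of them. One of them is the *end* of the passes, just before $w_2$. By Ramsey's theorem, for large $M$ there are five indices, renamed $1,\dots,5$, such that:

- the subtrees at all $y_i$ have the same type;
- $I_1,\dots,I_5$ occur in this order or in the reverse order;
- at each external threshold, all $B_{ij}$ have the same value;
- for $i<j<k$, neither the value of $B_{jk}$ just after $I_i$ nor the value of $B_{ij}$ just after $I_k$ depends on $i,j,k$.

All these values are idempotent.

**Step 4. The new scheme.**

Keep only the marks of $w_1$, $I_3$ and $w_2$. Make $I_3$ the body of a loop with block $B=B_{24}$. Its direction is downwards if $I_1$ precedes $I_5$, and upwards otherwise. A node whose time lies in one of the passes is treated as follows.

- If it is in $B$ and its time is in $I_3$, it keeps its time.
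- If it is in $B$ and its time is after $I_3$, it gets the time of the last step of $I_3$.
- Otherwise it gets the time of the last step of $w_1$.

Conditions (S1)–(S3) hold by construction. Condition (S4) persists for the old marks. It holds for the new loop because, by (∗), $y_2$ does not have time $0$. The nodes of time $0$ are unchanged. Both new marks have old marks below them, so (∗) persists.

**Step 5. Validity.**

Consider a snapshot of a step $\tau$ in an expansion with $n$ copies of $B$.

First let $\tau$ come from $w_1$ or $w_2$. Either all of $B$ or none of it is below $h_\tau$. So the old snapshots flag $B$ at one external threshold, and the new snapshot opens at least these nodes in every copy. The value of $B$ at this threshold is idempotent. Hence the guard survives the replacement of $B$ by $n$ copies. Outside these copies, nodes have only been opened earlier.

Now let $\tau$ lie in the $k$-th pass, and let the direction be downwards. Let $\beta$ be the value of $B_{12}$ at the end, and $\alpha$ the value of $B_{45}$ just after $I_3$. By monotonicity, the old snapshots of $\tau$ still satisfy the guard when we flag $B_{45}$ just after $I_3$ and everything outside $B\cup B_{45}$ at the end.

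In the new snapshot, everything outside the copies is flagged at the end, and the $k$-th copy is at least as open as $B$ in an old snapshot. The $k-1$ copies above it are flagged at the end. Together with $B_{12}$ they have value at most $\beta^k=\beta$. The $n-k$ copies below it are flagged just before $I_3$, which is no earlier than just after $I_1$. Together with $B_{45}$ they have value at most $\alpha^{n-k+1}=\alpha$. So the guard holds.

The upward case is symmetric: interchange $B_{12}$ with $B_{45}$, and $I_1$ with $I_5$. ∎

### 3.5 Proof of the Regularity Theorem

It remains to construct valid schemes. The following lemma locates the mark of the first step.

**Lemma 3.9.** *Let $R$ be the relation of a step, let $W_n=[x_n,d_n]$ be an $R$-chain with $d_n\to\infty$, and let $k,d\in\mathbb N$. Then there are nodes $g_0,\dots,g_k$ of depth at least $d$, each strictly below the preceding one, a number $D>|g_k|$, a type $p$, an idempotent map $e\colon Q\to Q$, and infinitely many $n$ with $d_n\geq D$ such that the following holds for $1\leq i\leq k$.*

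1. *The subtree of $x_n$ at $g_i$ has type $p$, and its context from $g_{i-1}$ to $g_i$ has diagonal $e$.*
2. *Let $C$ be the set of contexts of $[x_n,D]$ at $g_i$, and $V$ the set of subtrees of $W_n$ at $g_i$. There is a context $F$ with diagonal $e$ such that $FT_p\subseteq T_p$ and $CV\mathrel RCFT_p$.*

*Proof.* Pass to a subsequence on which $[x_n,D]$ is eventually constant for every $D$, and call this cylinder $\Xi_D$. For $D>|h|$, let $C(h,D)$ be its set of contexts at $h$. Let $V_n(h)$ be the set of subtrees of $W_n$ at $h$.

Say that $h$ *dominates* on an infinite set $S$ of indices if, for some $D$, the sets $C(h,D)V_n(h)$ with $n\in S$ form an $R$-chain. This persists when $D$ grows or $S$ shrinks. The root dominates. We claim that if $h$ dominates on $S$, then a child of $h$ dominates on an infinite subset of $S$.

Put $C=C(h,D)$. For large $n$ we have $V_n(h)=\lambda(X_n,Y_n)$, with a fixed root label $\lambda$, $X_n=V_n(h0)$ and $Y_n=V_n(h1)$. By Ramsey's theorem, we may assume that for $m\neq n$ the sets $c(X_m\times X_n)$ and $c(Y_m\times Y_n)$ depend only on whether $m<n$. Number the remaining indices $0,1,\dots$ and write $\langle i,j\rangle=C\lambda(X_i,Y_j)$. Then $\langle i,j\rangle\mathrel R\langle i',j'\rangle$ whenever $i<i'$ and $j<j'$. Applying (P4) to $\langle0,3\rangle\mathrel R\langle1,4\rangle$ and $\langle2,0\rangle\mathrel R\langle3,1\rangle$ gives
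$$\langle0,3\rangle\mathrel R\langle3,1\rangle\qquad\text{or}\qquad\langle2,0\rangle\mathrel R\langle1,4\rangle .$$
By symmetry, assume the first. Then $\langle i,j\rangle\mathrel R\langle i',j'\rangle$ whenever $i<i'$ and $j\neq j'$.

Pick $r\in Y_0$. Choose $D'>D$ beyond the non-blank nodes of $r$ placed at $h1$, and let $Y$ be the set of subtrees of $\Xi_{D'}$ at $h1$. It contains $Y_j$ for large $j$. By (†), all its members have the same colours with $r$. Hence
$$C\lambda(X_i,Y)\mathrel RC\lambda(X_{i+1},r)\mathrel RC\lambda(X_{i+2},Y).$$
So $h0$ dominates on every second index, which proves the claim.

We obtain an infinite branch of nodes which dominate on a decreasing sequence of infinite sets. Types and diagonals along this branch stabilise as $n$ grows. By Ramsey's theorem, the branch contains nodes $g_0,g_1,\dots$ of depth at least $d$ such that all limit types equal some $p$ and all limit diagonals between two of them equal some $e$. Then $e$ is idempotent. Choose $D>|g_k|$ and an infinite set $S$ which witness the domination of $g_1,\dots,g_k$, and such that $d_n\geq D$ and $[x_n,D]=\Xi_D$ for $n\in S$. This gives (1).

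For (2), let $n\in S$ and $h=g_i$. Pick $n'>n$ in $S$ and $r\in V_{n'}(h)$. Choose $j>i$ with $g_j$ deeper than all non-blank nodes of $r$ placed at $h$. For sufficiently large $m\in S$, let $F$ be the context of $x_m$ from $h$ to $g_j$. It has diagonal $e$, and $FT_p\subseteq T_p$. By (†), every member of $FT_p$ has the same colours with $r$ as the subtree of $x_m$ at $h$. Domination now gives $CV\mathrel RCr\mathrel RCFT_p$. ∎

**Proposition 3.10.** *If $[x,d]$ realises $w$, then $w$ has a valid scheme whose tree lies in $[x,d]$ and in which all nodes of depth less than $d$ have time $0$.*

*Proof.* We use induction on $w$.

**Base case.** For the empty pattern take $x$, with time $\infty$ at all depths $\geq d$.

**Inductive step.** Let $w$ have first step $\sigma$ and length $\ell$. Put $R=R_\sigma$, let $(Z_n)$ be a witnessing chain, and pick $r_n\in Z_n$.

Choose $d_n\geq d+n$ beyond the non-blank nodes of $r_{2n-1}$ and $r_{2n+1}$. By Lemma 3.2, some cylinder $W_n=[x_n,d_n]$ with $x_n\in Z_{2n}$ realises $w[n]$. It is contained in $[x,d]$, and (†) gives $r_{2n-1}\mathrel RW_n\mathrel Rr_{2n+1}$. So $(W_n)$ is an $R$-chain. Apply Lemma 3.9 with $k=6\ell^2+1$.

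Let $L_1,\dots,L_q$ be the loops bound by $\sigma$. Define $M_q,\dots,M_1$ in this order. The number $M_j$ is provided by Lemma 3.8 for the depth $D$ and the length of the pattern obtained from $w$ by replacing each $L_{j'}$ with $j'>j$ by $M_{j'}$ passes. Take an index $n$ from Lemma 3.9 which is at least $2M_j$ for all $j$.

By induction, $w[n]$ has a valid scheme with a tree $x'\in W_n$ in which all nodes of depth less than $d_n$ have time $0$. By (S4), its marks have depth at least $d_n$.

Let $E_i$ be the segment from $g_{i-1}$ to $g_i$. At most $2\ell$ of these segments contain a mark that belongs to no pass of $L_1,\dots,L_q$. Each pass has at most $2\ell$ marks. So for each $j$, fewer than $4\ell$ segments contain marks from more than half of the passes of $L_j$. Since $k>2\ell+4\ell^2$, some $E_i$ is of neither kind. Delete passes so that exactly $M_j$ passes of each $L_j$ remain and $E_i$ contains no mark.

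Now put $\sigma$ in front, with mark $g_i$, and change time $0$ to $\sigma$. Then give time $0$ to

- all nodes of depth less than $D$ which are not below $g_i$, and
- all nodes of $E_i$ down to a depth beyond the non-blank nodes of $x'$.

This is a scheme, and it satisfies (∗) for the depth $D$. The snapshots of the old steps have only gained open nodes.

The cylinder of the snapshot of $\sigma$ is the same in all expansions, since all tops have times later than $\sigma$. Its two factors at $g_i$ are contained in the sets $C$ and $V$ of Lemma 3.9(2), which gives (G1) and (G3). All its contexts end in the same context on $E_i$. This context has the idempotent diagonal $e$, as does $F$, which gives (G2). So the scheme is valid.

Finally, apply Lemma 3.8 successively to $L_1,\dots,L_q$. The result is a valid scheme for $w$ with tree $x'\in[x,d]$. Since $|g_i|\geq d$, all nodes of depth less than $d$ have time $0$. ∎

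*Proof of Theorem 3.3.* We claim that $Z_{\bar a}$ realises $w$ if, and only if, some valid scheme for $w$ has its initial cylinder inside $Z_{\bar a}$. One implication is Proposition 3.7. For the other, choose $d$ beyond the non-blank nodes of $\bar a$. By the choice of types, $Z_{\bar a}$ is a finite union of cylinders $[x,d]$. One of them realises $w$ by Lemma 3.2, and Proposition 3.10 provides the scheme. By Lemma 3.6, the condition in the claim is effectively definable. ∎

## 4 Notations for Scattered Linear Orderings

This section describes all scattered orderings of rank below $\omega^\omega$ by counter programs, up to equimorphism. It then translates programs into patterns.

### 4.1 Indecomposable Orderings

Let $I$ be a countable set of non-empty orderings with $\mathbf1\in I$. We write $S_+(I)$ for an $\omega$-sum, and $S_-(I)$ for an $\omega^*$-sum, of members of $I$ in which every member occurs infinitely often. These sums are unique up to equimorphism. For countable ordinals $\alpha$ put
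$$\mathcal H_\alpha=\{\mathbf1\}\cup\{S_s(I)\mid s\in\{+,-\},\ I\subseteq\mathcal H_\beta\text{ for some }\beta<\alpha\}.$$
We call the members of these classes *indecomposable*. For sets of orderings, $I\preceq J$ means that each member of $I$ embeds into a member of $J$. The following facts are standard; compare [10, 11].

**Lemma 4.1.**
1. *An indecomposable ordering which embeds into a finite sum embeds into a summand.*
2. *For sets $I,J$ of indecomposable orderings, $S_s(I)\preceq S_t(J)$ if, and only if, $\{S_s(I)\}\preceq J$, or $s=t$ and $I\preceq J$.*
3. *Every member of $\mathcal{VD}_\alpha$ is equimorphic to a finite sum of members of $\mathcal H_{\alpha+1}$.*

*Proof.* (1) The ordering $S_+(I)$ embeds into each of its non-empty final segments, and dually for $S_-(I)$.

(2) Sufficiency is clear. For necessity, let $t=+$. If $s=-$, then $S_s(I)$ embeds into a bounded initial segment of itself, hence into a finite sum of members of $J$. If $s=+$, the same holds for each member of $I$. Now apply (1). The case $t=-$ is dual.

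(3) We use induction on $\alpha$, and it suffices to treat $\omega$-sums. Such a sum is equimorphic to a finite sum or an $\omega$-sum of members of $\mathcal H_\alpha$. In the latter case, Theorem 2.1 shows that a tail is equimorphic to some $S_+(I)$ with $I\subseteq\mathcal H_\alpha$. ∎

### 4.2 Counter Programs

**Definition 4.2.** A *program* is a finite directed multigraph with finitely many *counters* and a *root* without incoming edges. Each vertex has a sign $+$ or $-$. Each edge *decrements* some counters and *resets* some others. We require the following.

- **(C1)** Every non-empty closed walk decrements a counter which it does not reset.
- **(C2)** On every walk from the root, a counter is reset before it is decremented.

A *configuration* is a vertex together with values in $\mathbb N$ for the counters. A move along an edge lowers the decremented counters by one, which requires them to be positive, and gives the reset counters arbitrary values. By (C1), there is no infinite sequence of moves. For a configuration $q$ of sign $s$ we may therefore define the indecomposable ordering
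$$H(q)=S_s\bigl(\{\mathbf1\}\cup\{H(q')\mid q\text{ moves to }q'\}\bigr).$$
For a program $P$, let $H(P)$ be the ordering of the root with all counters zero.

**Proposition 4.3.** *Let $s$ be a sign, $\beta<\omega^\omega$, and $\bar P$ a finite list of programs. Let $J$ consist of the members of $\mathcal H_\beta$ which omit every $H(P_i)$. One can compute a program whose ordering is $S_s(I)$ for some $I\subseteq J$ with $J\preceq I$.*

We denote this ordering by $U_s(\beta,\bar P)$.

*Proof.* Store an ordinal $\gamma\leq\beta$ in counters holding the coefficients of its Cantor normal form. A *tick* decrements one coefficient and resets all lower ones. A tick makes $\gamma$ smaller, and every ordinal below $\gamma$ is at most the result of some tick.

The new configurations are the triples $(t,\gamma,\bar q)$, where $t$ is their sign and $q_i$ is a configuration of $P_i$. Such a triple moves to $(t',\gamma',\bar q')$ if $\gamma'$ results from a tick and the following holds for all $i$:

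- if $q_i$ has sign $t'$, then $q_i$ moves to $q'_i$;
- otherwise $q_i'=q_i$.

We start with $s$, $\beta$ and the initial configurations of the $P_i$. Until its first reset, a coefficient takes finitely many values and is stored in the vertex. This ensures (C2) and that the root has no incoming edges. The highest coefficient decremented on a closed walk witnesses (C1).

Let $J(\gamma,\bar q)$ consist of the members of $\mathcal H_\gamma$ which omit all $H(q_i)$. Let $I(\gamma,\bar q)$ consist of $\mathbf1$ and the orderings of the successors of $(t,\gamma,\bar q)$. We show by induction on $\gamma$ that
$$I(\gamma,\bar q)\subseteq J(\gamma,\bar q)\preceq I(\gamma,\bar q).$$
By Lemma 4.1(2), an indecomposable ordering $S_{t'}(K)$ omits all $H(q_i)$ if, and only if, there is a tuple $\bar q'$ as in the definition of a move such that all members of $K$ omit all $H(q_i')$. Together with the induction hypothesis, this gives the inclusion.

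Conversely, let $S_{t'}(K)\in J(\gamma,\bar q)$. By the same equivalence, $K\subseteq J(\gamma',\bar q')$ for some successor $(t',\gamma',\bar q')$. Then $K\preceq I(\gamma',\bar q')$ by induction, so $S_{t'}(K)$ embeds into the ordering of this successor. ∎

**Corollary 4.4.** *If $\beta<\omega^\omega$ and $I\subseteq\mathcal H_\beta$, then $S_s(I)\equiv U_s(\beta,\bar P)$ for some $\bar P$.*

*Proof.* We use induction on $\beta$. By Theorem 2.1, the class of $H\in\mathcal H_\beta$ with $\{H\}\not\preceq I$ has finitely many minimal members up to equimorphism. None of them is $\mathbf1$. By induction, they are equimorphic to the orderings of some programs $\bar P$. The set $J$ of Proposition 4.3 then satisfies $I\preceq J\preceq I$. ∎

A *notation* is a finite list whose entries are the symbol $\mathbf1$ or triples $(s,\beta,\bar P)$. It denotes the sum of the corresponding orderings $\mathbf1$ and $U_s(\beta,\bar P)$. Lemma 4.1(3) and Corollary 4.4 give the following.

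**Corollary 4.5.** *Let $\alpha<\omega^\omega$. Every member of $\mathcal{VD}_\alpha$ is equimorphic to the ordering of a notation in which all triples have middle entry $\alpha+1$.*

### 4.3 From Programs to Patterns

A *term* is a finite tree whose nodes carry non-empty sequences of steps and loops, with signs on the steps instead of relations. Each sequence must satisfy (P1), and the concatenation along each branch must satisfy (P2) and (P3).

For a term $\theta$ with first step $\sigma$, remove $\sigma$ and replace all loops bound by it by $n$ passes. The result is a list $\theta[n]$ of terms. It is a single term unless the root carried only $\sigma$, in which case it consists of the subtrees at the children. If $\sigma$ has sign $s$, put
$$H(\theta)=S_s\bigl(\{\mathbf1\}\cup\{H(\theta')\mid n\geq1,\ \theta'\text{ in }\theta[n]\}\bigr).$$
Thus a *move* in a term chooses a number for the current step and proceeds to a next step.

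**Proposition 4.6.** *From a program $P$ one can compute a term $\theta$ with $H(\theta)\equiv H(P)$.*

*Proof.* The term will spell out walks of $P$. Each step is an occurrence of a vertex and has its sign, and each move follows a specified edge. When a walk is written down, its last vertex is left to whatever follows.

A *tour* of a non-empty, strongly connected set $S$ of edges is a walk in $S$ which uses every edge at least twice. At any place in the term, the *owner* of a counter is the most recent step whose outgoing edge reset it.

**Construction.** We define a loop $W(S,v)$ for a vertex $v$ of $S$, given the owners of the counters which $S$ does not reset. By (C1), some of these counters are decremented in $S$, and by (C2) those have owners. Select the ones with the earliest owner $\sigma$. Call an edge of $S$ *critical* if it decrements a selected counter.

Let $S_1,\dots,S_k$ be the maximal non-empty strongly connected sets of non-critical edges of $S$, and pick a vertex $v_i$ of each. Put
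$$W(S,v)=\bigl(\pi_0\,W(S_1,v_1)\,\pi_1\cdots W(S_k,v_k)\,\pi_k\bigr)^\sigma,$$
where the $\pi_i$ are tours of $S$ leading from $v$ through $v_1,\dots,v_k$ back to $v$. On entering $W(S_i,v_i)$, a counter which $S$ resets is owned by a step of $\pi_{i-1}$. Other counters keep their owners. Since $S_i$ has no critical edge, its binder is later than $\sigma$.

Next we define a term $\theta(v)$. Let $S$ be the set of edges on closed walks through $v$. The root carries $\pi\,W(S,v)\,\pi\,v$, where $\pi$ is a tour from $v$ to $v$. If $S$ is empty, it carries just $v$. For each edge $e$ leaving the strongly connected component of $v$, choose a walk from $v$ which runs in $S$ and then takes $e$. The child for $e$ continues this walk and goes on with $\theta(v')$, where $v'$ is the target of $e$.

Let $\theta$ be the term for the root of $P$. Every loop is preceded and followed by a tour that contains all its edges. So the owners used as binders do not depend on the numbers of passes, and (P1)–(P3) hold.

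To compare the orderings we use a game. The players start at the two roots. Spoiler makes one move on his side. Duplicator must answer with one or more moves on her side, ending at the same sign. If she can always answer, then Spoiler's ordering embeds into hers, by well-founded induction and Lemma 4.1(2).

**$H(\theta)\preceq H(P)$.** Duplicator follows the same edges as Spoiler. Suppose the edge leaving a step $\rho$ resets a counter $x$. It suffices to show that the number of decrements of $x$ before its next reset is bounded, given the numbers chosen so far. She then takes this bound as the new value.

Consider a loop $W(S,v)$ which decrements $x$ in this period. If $S$ resets $x$, every pass does so, and at most two passes of this execution are involved. Otherwise $x$ is owned by $\rho$ when the loop is entered. The binder is then $\rho$ or an earlier step, so the number of passes is already fixed. As the term is finite, this gives the bound.

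**$H(P)\preceq H(\theta)$.** Let $P$ have $\nu$ vertices. At every step she leaves, Duplicator chooses the number $\nu(m+1)$, where $m$ is the current sum of Spoiler's counters.

Spoiler's vertex lies in a possibly empty chain $S\supset S_i\supset\cdots$ of the edge sets used in the construction. Duplicator stays at an occurrence of this vertex directly in the body of the innermost corresponding loop. If the chain is empty, she stays at the single step for this vertex.

If he leaves the component by an edge $e$, she finishes the current sequence, takes the child for $e$, and advances to such an occurrence. Otherwise let $S'$ be the smallest member of the chain containing his edge $e$. She finishes the inner loops and starts the next pass of the loop for $S'$. In this pass she traverses $e$ in the first tour and advances to a suitable occurrence.

It remains to see that she never runs out of passes. Each of her answers traverses Spoiler's edge. So he has not reset the selected counters of a loop since she left its binder. If she chose $\nu(m+1)$ there, he can use at most $m$ critical edges during one execution of this loop. Any other edge which costs her a pass changes the strongly connected component of the graph of non-critical edges. This happens at most $\nu-1$ times without an intervening critical edge. She therefore needs at most
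$$1+m+(m+1)(\nu-1)=\nu(m+1)$$
passes. ∎

Let $\mathfrak A$ be a tree-automatic linear ordering and $\theta$ a term with leaves $1,\dots,b$. Concatenate the sequences of $\theta$ in preorder. For a step $\sigma$, let $J$ be the set of leaves below its node. If $\sigma$ has sign $+$, let $R_\sigma$ be the relation on $A^b$ given by
$$z\mathrel{R_\sigma}z'\iff z_i<z'_j\text{ for all }i,j\in J.$$
If it has sign $-$, take the converse relation. Conditions (P4) and (P5) hold, so we obtain a pattern $w(\theta)$.

**Lemma 4.7.** *For every $X\subseteq A$, we have $H(\theta)\preceq X$ if, and only if, $X^b$ realises $w(\theta)$.*

*Proof.* Consider lists $\theta_1,\dots,\theta_k$ of terms with disjoint sets of leaves $J_1,\dots,J_k\subseteq\{1,\dots,b\}$, and put $w=w(\theta_1)\cdots w(\theta_k)$. Then $w[n]$ belongs to the list in which $\theta_1$ is replaced by $\theta_1[n]$. We prove two statements by induction on $w$.

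First, if $Z\subseteq A^b$ realises $w$, then $H(\theta_i)$ embeds into the set of entries of members of $Z$ at indices in $J_i$. For $i>1$, apply the induction hypothesis to $Z_1$. For $i=1$, the corresponding sets $Y_n$ of entries of $Z_n$ are non-empty, and they increase or decrease according to the first sign. By Lemma 3.2(1) and induction, the ordering of each term in $\theta_1[n]$ embeds into all $Y_m$ with $m\geq n$. Hence $H(\theta_1)\preceq\bigcup_nY_n$.

Second, let $X_1,\dots,X_b\subseteq A$ be non-empty. Suppose that, for each $i$, the sets $X_j$ with $j\in J_i$ are equal and contain a copy of $H(\theta_i)$. Then $X_1\times\dots\times X_b$ realises $w$. Indeed, the copy of $H(\theta_1)$ contains an increasing or decreasing sequence of non-empty sets $Y_n$ such that $Y_n$ contains the orderings of all terms in $\theta_1[n]$. Replace the factors indexed by $J_1$ with $Y_n$. By induction, the resulting products form the required chain. ∎

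## 5 The Embedding Problem

We can now state the main result.

**Theorem 5.1.** *Given tree-automatic linear orderings $\mathfrak A$ and $\mathfrak B$, one can decide whether $\mathfrak A\preceq\mathfrak B$. If $\mathfrak A$ is scattered, one can compute a notation for an ordering equimorphic to $\mathfrak A$.*

The proof compares $\mathfrak A$ with notations from both sides. An *automatic family* in $\mathfrak A$ is a family $(X_{\bar a})$ of subsets of $A$ for which $x\in X_{\bar a}$ is an automatic relation. We write $X_{\leq x}$ and $X_{>x}$ for the parts of a set $X$ up to and above $x$.

### 5.1 Comparing with Notations

**Theorem 5.2.** *Let $K$ be a scattered linear ordering with $\operatorname{FC}(K)<\omega^\omega$, and $(X_{\bar a})$ an automatic family in a tree-automatic linear ordering. Then $\{\bar a\mid K\preceq X_{\bar a}\}$ is automatic. An automaton can be computed from the given automata and a notation for $K$.*

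*Proof.* By Corollary 4.5, we may assume that $K$ is given by a notation. The orderings $\mathbf0$ and $\mathbf1$ are trivial. The ordering of any program is covered by Proposition 4.6, Lemma 4.7 and Theorem 3.3.

For a sum $K=K_1+K_2$, assume the claim for both summands and all families. For $X=X_{\bar a}$, the initial segment
$$Y=\{x\in X\mid K_1\not\preceq X_{\leq x}\}$$
again forms an automatic family. We claim that $K\preceq X$ if, and only if, one of the following holds:

- $K_1\preceq Y$ and $K_2\preceq X\setminus Y$;
- $K_1\preceq X_{\leq x}$ and $K_2\preceq X_{>x}$ for some $x\in X$.

Both are sufficient. Conversely, let $X=X'+X''$ with $K_1\preceq X'$ and $K_2\preceq X''$. Then $Y\subseteq X'$. If $Y=X'$, the first condition holds. Otherwise any $x\in X'\setminus Y$ satisfies the second. Both conditions are effectively automatic. ∎

**Lemma 5.3.** *Let $\alpha<\omega^\omega$, and let $(X_{\bar a})$ be an automatic family in a tree-automatic ordering $\mathfrak A\in\mathcal{VD}_\alpha$. Let $K$ be given by a notation in which all triples have middle entry $\beta=\alpha+1$. Then $\{\bar a\mid X_{\bar a}\preceq K\}$ is effectively automatic.*

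*Proof.* The orderings $\mathbf0$ and $\mathbf1$ are trivial. For $K=U_+(\beta,\bar P)$ and $X\subseteq A$, we claim that
$$X\preceq K\iff X_{\leq x}\text{ omits }H(P_i)\text{ for all }x\in X\text{ and all }i.$$
If $X\preceq K$, then each $X_{\leq x}$ embeds into a finite sum of orderings which omit all $H(P_i)$, and Lemma 4.1(1) applies. Conversely, write $X$ as a finite sum or an $\omega$-sum of intervals that are bounded above in $X$. By Lemma 4.1(3), each is equimorphic to a finite sum of members of $\mathcal H_\beta$. These members omit all $H(P_i)$, so $X\preceq K$ by Proposition 4.3.

The right-hand side is effectively automatic by Theorem 5.2, whose proof covers the orderings of arbitrary programs. The sign $-$ is dual.

For $K=K_1+K_2$, put $Y=\{x\in X\mid X_{\leq x}\preceq K_1\}$. Then $X\preceq K$ if, and only if, one of the following holds:

- $Y\preceq K_1$ and $X\setminus Y\preceq K_2$;
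- $X_{>x}\preceq K_2$ for some $x\in Y$.

Both are sufficient. Conversely, if $X=X'+X''$ with $X'\preceq K_1$ and $X''\preceq K_2$, then $X'\subseteq Y$. Either equality holds, or any $x\in Y\setminus X'$ satisfies the second condition. Induction on the length of the notation finishes the proof. ∎

### 5.2 Proof of the Main Result

*Proof of Theorem 5.1.* By Theorem 2.2, compute $\alpha<\omega^\omega$ with $\operatorname{FC}(\mathfrak A)\leq\alpha$, and put $\beta=\alpha+1$. Let $U$ be the ordering $U_+(\beta,\bar P)$ for the empty list $\bar P$.

If $\mathfrak A$ is scattered, then $\mathfrak A+\mathfrak A\preceq U$ by Lemma 4.1(3), and hence $U\not\preceq\mathfrak A$. If $\mathfrak A$ is not scattered, then $U\preceq\mathfrak A$. So Theorem 5.2 decides whether $\mathfrak A$ is scattered, and likewise for $\mathfrak B$.

If $\mathfrak A$ is not scattered, then $\mathfrak A\preceq\mathfrak B$ precisely if $\mathfrak B$ is not scattered.

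Otherwise, enumerate the notations in which all triples have middle entry $\beta$. For each of their orderings $K$, decide $K\preceq\mathfrak A$ by Theorem 5.2 and $\mathfrak A\preceq K$ by Lemma 5.3. By Corollary 4.5, the search finds some $K\equiv\mathfrak A$. Then $\mathfrak A\preceq\mathfrak B$ if, and only if, $K\preceq\mathfrak B$, which Theorem 5.2 decides. ∎

**Corollary 5.4.** *Equimorphism of tree-automatic linear orderings is decidable.*

Equimorphic ordinals are isomorphic, so this includes the problem of [5] mentioned in the introduction. The termination of the search for a notation rests on Laver's theorem, and we do not obtain a bound on its running time.
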